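# A short proof of the Wiener tube formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taylor and Vadlamani expanded the Wiener measure of a tube around a smooth $H$-convex set in a power series whose coefficients are infinite dimensional Gaussian Minkowski functionals. We prove their formula from the change of variables formula in $\mathbb R^n$, Fatou's lemma and one integration by parts. No quasi-sure analysis is needed, and the hypotheses are slightly weaker. The proof expresses the Minkowski functionals as ordinary expectations, and this also gives a direct proof of the associated kinematic formula.

*AMS subject classifications.* Primary 60H07; secondary 60G60, 53C65.

*Key words.* Wiener space, tube formula, Gaussian Minkowski functionals.

## 1. Introduction and motivation

Let $\gamma_n$ be the standard Gaussian measure on $\mathbb R^n$, let $B_n$ be the unit ball, and let $A$ be a convex body. The probability of falling within distance $\rho$ of $A$ is a power series,

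$$\gamma_n(A+\rho B_n)=\gamma_n(A)+\sum_{j\ge1}\frac{\rho^j}{j!}\mathcal M_j^{\gamma_n}(A).\tag{1.1}$$

Its coefficients are the *Gaussian Minkowski functionals* (GMFs) of $A$. Taylor [12] showed that they also determine the mean Euler characteristic of excursion sets of fields built from finitely many Gaussian fields; see [1].

### 1.1. Tubes in Wiener space

Taylor and Vadlamani [13, Theorem 5.1] extended (1.1) to the sets $A_u=\{F\le u\}$, where $F$ is a smooth $H$-convex Wiener functional. Their proof, the only one we know, sweeps out the tube by hypersurfaces parallel to $\partial A_u$. These hypersurfaces are null sets. The argument therefore calls for capacities, quasi-sure Taylor expansions, a transformation rule for surface measures, and an estimate for tubes around exceptional sets.

### 1.2. Our object of study: the normal shift of the whole space

We move all the level sets of $F$ at once. Let $\eta=DF/\|DF\|$. For a smooth convex function on $\mathbb R^n$, the shift $x\mapsto x+r\eta(x)$ is injective wherever it is defined, and $x$ minimizes $F$ on the ball of radius $r$ about its image. If $\Lambda_r$ is the Gaussian Jacobian of the shift, this suggests that

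$$\mu(\operatorname{Tube}(A_u,r))=E[1_{A_u}\Lambda_r].\tag{1.2}$$

Finite dimensional approximation and Fatou's lemma give an inequality between two measures. Integration by parts shows that both have mass one, so they are equal, and (1.2) follows. The same integration by parts identifies the Taylor coefficients of (1.2) with the GMFs.

Several of the tools are borrowed. The Jacobian is Ramer's [9], and its use with the normal field comes from [13]. Smoothing convex functionals, passing a Jacobian inequality to the limit, and closing the gap by a total mass condition are familiar from the work of Feyel and Üstünel [5, 6] and of Üstünel and Zakai [14]. Proving $E\Lambda_r=1$ by differentiation in $r$ is the homotopy argument of degree theory on Wiener space [7, 14]. What we add is the global use of the normal shift, together with the approximation in Lemma 4.2, which turns the tube formula into a statement about the law of one random variable.

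Section 2 contains two finite dimensional lemmas and Section 3 the definitions. Section 4 carries the lemmas to Wiener space, and Section 5 proves the tube formula. Section 6, which the tube formula does not depend on, treats the application to random fields.

## 2. Preliminaries I: The finite dimensional theory

In this section $E$ is integration against $\gamma_n$, whose density is $\varphi$. For a $C^1$ vector field $v$ on an open set $\Omega\subset\mathbb R^n$, write $\delta v=\langle x,v\rangle-\operatorname{div}v$. With $\det_2(I+K)=\det(I+K)e^{-\operatorname{tr}K}$, define $\Lambda_r(v)$ and $\lambda_j(v)$ by

$$\Lambda_r(v)=\det{}_2(I+rDv)\exp\Bigl(-r\,\delta v-\frac{r^2}2\|v\|^2\Bigr)=\sum_{j\ge0}\frac{r^j}{j!}\lambda_j(v).\tag{2.1}$$

Thus $\Lambda_r(v)=\det(I+rDv)\,\varphi(x+rv)/\varphi(x)$. If $T_r=\mathrm{id}+rv$ is injective on $\Omega$, the change of variables formula reads

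$$\int_\Omega G\circ T_r\,|\Lambda_r(v)|\,d\gamma_n=\int_{T_r\Omega}G\,d\gamma_n.\tag{2.2}$$

**Lemma 2.1.** *Let $G:\mathbb R^n\to\mathbb R$ and $v:\mathbb R^n\to\mathbb R^n$ be smooth and bounded, with bounded derivatives. For $j\ge0$,*

$$E[G\lambda_{j+1}(v)]=-\sum_{k=0}^j\frac{j!}{(j-k)!}E\bigl[\lambda_{j-k}(v)\,\langle DG,(-Dv)^kv\rangle\bigr].\tag{2.3}$$

*Proof.* For small $|r|$, the map $T_r$ is a diffeomorphism of $\mathbb R^n$ with positive Jacobian, so $E[G\Lambda_r(v)]=E[G\circ T_r^{-1}]$. Also

$$\partial_rT_r^{-1}=-\bigl((I+rDv)^{-1}v\bigr)\circ T_r^{-1}.$$

Differentiating and using (2.2) again, we get

$$\frac{d}{dr}E[G\Lambda_r(v)]=-E\bigl[\Lambda_r(v)\,\langle DG,(I+rDv)^{-1}v\rangle\bigr].$$

Compare the coefficients of $r^j$. ∎

**Lemma 2.2.** *Let $f$ be smooth and convex on $\mathbb R^n$, and let $r>0$. Put $f^{[r]}(y)=\min_{\|h\|\le r}f(y-h)$, and $\nu=Df/\|Df\|$ on $\Omega=\{Df\ne0\}$. For every Borel function $g\ge0$,*

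$$E\bigl[1_\Omega\,g(f)\,|\Lambda_r(\nu)|\bigr]\le E\bigl[g(f^{[r]})\bigr].$$

*Proof.* Let $x\in\Omega$ and $T_rx=x+r\nu(x)$. For $\|h\|\le r$, convexity gives

$$f(T_rx-h)\ge f(x)+\|Df(x)\|\bigl(r-\langle\nu(x),h\rangle\bigr).$$

The last term is strictly positive unless $h=r\nu(x)$. So $x$ is the unique minimizer of $f$ on the closed ball of radius $r$ about $T_rx$. Hence $T_r$ is injective on $\Omega$, and $f^{[r]}\circ T_r=f$ there. Apply (2.2) to $G=g(f^{[r]})$. ∎

## 3. Preliminaries II: The infinite dimensional theory

Let $(X,H,\mu)$ be an abstract Wiener space. From now on $E$ is integration against $\mu$, and $\|\cdot\|$ is the norm of $H$ or the Hilbert–Schmidt norm. Fix $\ell_1,\ell_2,\ldots\in X^*$ whose representatives $e_1,e_2,\ldots$ form an orthonormal basis of $H$. Let $\pi_nx=\sum_{i\le n}\ell_i(x)e_i$.

*Sobolev spaces.* We write $D$, $\delta$ and $L=-\delta D$ for the derivative, the divergence and the Ornstein–Uhlenbeck operator. The space $D^p_k$ consists of functionals with $k$ derivatives in $L^p$, and $D_k^{\infty-}=\bigcap_{p<\infty}D^p_k$. We use these standard facts [4, 8], valid for $1<p<\infty$.

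- The functions and fields of Lemma 2.1, composed with $(\ell_1,\dots,\ell_n)$ for varying $n$, are dense in $D_1^p$ and $D^p_1(X;H)$.
- The operator $\delta:D^p_1(X;H)\to L^p$ is continuous, and the norm of $D^2_2$ is equivalent to the graph norm of $L$.
- Translations by $H$ preserve null sets. For $G\in L^p$, the map $h\mapsto G(\cdot-h)$ is continuous from $H$ to $L^q$ when $1\le q<p$.

Throughout, $F\in D_2^{\infty-}$ is *nondegenerate*, meaning that $1/\|DF\|$ lies in every $L^p$. By the chain rule, $\eta=DF/\|DF\|$ belongs to $D_1^{\infty-}(X;H)$, and

$$D\eta=\frac{(I-\eta\otimes\eta)D^2F}{\|DF\|},\qquad \delta\eta=\frac{\langle D^2F\,\eta,\eta\rangle-LF}{\|DF\|}.\tag{3.1}$$

We call $F$ *$H$-convex* if, for each $h,k\in H$ and $\alpha\in[0,1]$,

$$F(\cdot+\alpha h+(1-\alpha)k)\le\alpha F(\cdot+h)+(1-\alpha)F(\cdot+k)\quad\text{a.s.}$$

*The Jacobian.* The function $\det_2(I+K)$ extends continuously to Hilbert–Schmidt operators, is entire along complex lines, and satisfies

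$$|\det{}_2(I+K)|\le e^{\|K\|^2/2}\tag{3.2}$$

[10, Chapter 9]. So (2.1) makes sense for $v\in D_1^{\infty-}(X;H)$ and $r\in\mathbb C$. For small $r$ we have $\log\det_2(I+rK)=-\sum_{k\ge2}(-r)^k\operatorname{tr}(K^k)/k$. Hence $\lambda_j(v)$ is a fixed polynomial in $\delta v$, $\|v\|^2$ and the traces $\operatorname{tr}(Dv)^k$, $2\le k\le j$. We abbreviate $\Lambda_r=\Lambda_r(\eta)$ and $\lambda_j=\lambda_j(\eta)$.

### 3.1. Surface integrals, GMFs and tubes

Let $A_u=\{F\le u\}$. If the signed measure $U\mapsto E[1_U(F)\|DF\|G]$ on $\mathbb R$ has a continuous density $\zeta_G$, the integral of $G$ over $\partial A_u$ is

$$\int_{\partial A_u}G\,da=\zeta_G(u).\tag{3.3}$$

This is the surface integral of [13, Section 4.1], which follows [2, 11, 15]. There, fractional smoothness of $G$ supplies the continuous density. The area measure is then constructed so that integrating the quasi-continuous redefinition of $G$ returns the value $\zeta_G(u)$. For our integrands we shall prove the continuity directly.

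The GMFs are $\mathcal M_0^\mu(A_u)=\mu(A_u)$ and, indexed as in [13, Theorem 4.2],

$$\mathcal M^\mu_j(A_u)=\int_{\partial A_u}\frac{d^{j-1}}{dr^{j-1}}\Bigl(\det{}_2(I+rD\eta)\,e^{-r\delta\eta-r^2/2}\Bigr)\Big|_{r=0}da=\int_{\partial A_u}\lambda_{j-1}\,da,\qquad j\ge1.\tag{3.4}$$

As in [13, Section 4.3], fix a countable dense set $H_\infty\subset H$ and put

$$d_H(x,A_u)=\inf\{\|h\|:h\in H_\infty,\ x-h\in A_u\},\qquad \operatorname{Tube}(A_u,\rho)=\{x:d_H(x,A_u)\le\rho\}.\tag{3.5}$$

Changing the version of $F$ changes this tube by a null set only. Remark 5.3 deals with the Minkowski sum of $A_u$ and a ball of $H$.

## 4. Key ingredients for a tube formula

There are two steps, one for each lemma of Section 2. The first rewrites the GMFs and does not use convexity. The second compares $F$ with its infimum over balls.

### 4.1. The GMFs as expectations

**Proposition 4.1.** *The law of $F$ has no atoms. For $j\ge1$ and every $u\in\mathbb R$, the integral (3.4) exists, and*

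$$E\lambda_j=0,\qquad \mathcal M_j^\mu(A_u)=E[1_{A_u}\lambda_j].$$

*Proof.* By Hölder's inequality, both sides of (2.3) are continuous in $(G,v)\in D_1^p\times D_1^p(X;H)$ when $p$ is large. By density, (2.3) holds for $v=\eta$ and $G=g(F)$, where $g$ is $C^1$ with $g$ and $g'$ bounded.

Here $DG=g'(F)\|DF\|\eta$. By (3.1), the range of $D\eta$ is orthogonal to $\eta$, so only the term $k=0$ survives. Thus

$$E[g(F)\lambda_j]=-E\bigl[g'(F)\|DF\|\lambda_{j-1}\bigr],\qquad j\ge1.$$

Taking $g=1$ gives $E\lambda_j=0$. Taking $g(t)=\int_t^\infty\psi$ with $\psi\in C_c(\mathbb R)$ gives, by Fubini's theorem,

$$\int\psi(u)\,E[1_{A_u}\lambda_j]\,du=E\bigl[\psi(F)\|DF\|\lambda_{j-1}\bigr].$$

So $u\mapsto E[1_{A_u}\lambda_j]$ is a density of the measure in (3.3) with $G=\lambda_{j-1}$. Since $\lambda_0=1$ and $\|DF\|>0$ a.s., the case $j=1$ shows that $F$ has no atoms. All these densities are therefore continuous. ∎

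### 4.2. The infimum over a ball

Suppose now that $F$ is $H$-convex. For $r>0$ put

$$F^{[r]}(x)=\inf\{F(x-h):h\in H_\infty,\ \|h\|<r\}.$$

Let $Q_n$ be conditional expectation given $\ell_1,\dots,\ell_n$, followed by the Ornstein–Uhlenbeck semigroup at time $1/n$. Explicitly, with $a_n=e^{-1/n}$,

$$Q_nG(x)=\int G\Bigl(a_n\pi_nx+\sqrt{1-a_n^2}\,\pi_ny+(y-\pi_ny)\Bigr)\mu(dy).$$

For $G\in L^p$, $p>1$, this is a smooth function of $\ell_1(x),\dots,\ell_n(x)$. It is nonnegative everywhere if $G\ge0$ a.s., and

$$(Q_nG)(x-h)=Q_n\bigl[G(\cdot-a_n\pi_nh)\bigr](x),\qquad h\in H.\tag{4.1}$$

In particular, $F_n=Q_nF$ is a smooth convex function of $n$ coordinates. As in Lemma 2.2, write $F_n^{[r]}(x)=\min_{\|h\|\le r}F_n(x-h)$.

**Lemma 4.2.** *Fix $r>0$. Along a subsequence, almost surely,*

$$(F_n,\ DF_n,\ D^2F_n,\ LF_n,\ F_n^{[r]})\longrightarrow(F,\ DF,\ D^2F,\ LF,\ F^{[r]}).$$

*Proof.* The operators $Q_n$ commute with $L$ and converge strongly to the identity on $L^2$. So $F_n\to F$ in $D^2_2$, and we may pass to a subsequence along which the first four entries converge a.s.

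Then, a.s., $F_n(x-h)\to F(x-h)$ for all $h\in H_\infty$. Therefore

$$\limsup_nF_n^{[r]}\le F^{[r]}\quad\text{a.s.}$$

Convexity gives $F_n^{[r]}\ge F_n-r\|DF_n\|$, whence $F^{[r]}\ge F-r\|DF\|$. Since $F^{[r]}$ is also bounded above by a translate of $F$, it lies in $L^2$.

By continuity of translation, $F(\cdot-k)\ge F^{[r]}$ a.s. for each $k\in H$ with $\|k\|\le r$. Take $k=a_n\pi_nh$ and apply $Q_n$. By (4.1), $F_n(x-h)\ge Q_nF^{[r]}(x)$ for all $x$ and all $\|h\|\le r$. That is,

$$F_n^{[r]}\ge Q_nF^{[r]}.$$

The right side converges to $F^{[r]}$ in $L^2$, hence a.s. along a further subsequence. ∎

**Proposition 4.3.** *For $r>0$ and every bounded continuous $g\ge0$,*

$$E\bigl[g(F)\,|\Lambda_r|\bigr]\le E\bigl[g(F^{[r]})\bigr].\tag{4.2}$$

*Proof.* Let $\eta_n=DF_n/\|DF_n\|$ where $DF_n\neq0$. Lemma 2.2 gives

$$E\bigl[1_{\{DF_n\ne0\}}\,g(F_n)\,|\Lambda_r(\eta_n)|\bigr]\le E\bigl[g(F_n^{[r]})\bigr].$$

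Formulas (3.1) hold pointwise for $F_n$ on $\{DF_n\ne0\}$. They show that $\Lambda_r(\eta_n)$ is a continuous function of $(DF_n,D^2F_n,LF_n)$, the same function that gives $\Lambda_r$ from $(DF,D^2F,LF)$. Since $DF\ne0$ a.s., both integrands converge a.s. along the subsequence of Lemma 4.2. Use Fatou's lemma on the left and bounded convergence on the right. ∎

## 5. A Wiener tube formula

We can now combine the two propositions.

**Theorem 5.1.** *Let $F\in D_2^{\infty-}$ be nondegenerate and $H$-convex. Suppose that $Ee^{t\,\delta\eta}$ and $Ee^{t^2\|D\eta\|^2}$ are finite for all $t$ in a neighborhood of $0$. Then*

$$\rho_c=\sup\Bigl\{R\ge0:E\exp\bigl(R|\delta\eta|+\tfrac12R^2\|D\eta\|^2\bigr)<\infty\Bigr\}$$

*is positive, and for every $u\in\mathbb R$ and $0\le\rho<\rho_c$,*

$$\mu(\operatorname{Tube}(A_u,\rho))=E[1_{A_u}\Lambda_\rho]=\mu(A_u)+\sum_{j=1}^\infty\frac{\rho^j}{j!}\mathcal M_j^\mu(A_u).$$

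*The series converges absolutely.*

*Proof.* The Cauchy–Schwarz inequality gives $\rho_c>0$. For $0<R<\rho_c$, the bound (3.2) and Cauchy's estimate give

$$\frac{|\lambda_j|}{j!}\le R^{-j}\exp\bigl(R|\delta\eta|+\tfrac12R^2\|D\eta\|^2+\tfrac12R^2\bigr),$$

and the exponential is integrable. So the series (2.1) converges absolutely in $L^1$ for $0\le r<\rho_c$. By Proposition 4.1,

$$E\Lambda_r=1,\qquad V(r):=E[1_{A_u}\Lambda_r]=\sum_{j\ge0}\frac{r^j}{j!}\mathcal M^\mu_j(A_u).$$

Let $0<r<\rho_c$. Taking $g=1$ in (4.2) gives $E|\Lambda_r|\le1=E\Lambda_r$, so $\Lambda_r\ge0$ a.s. For continuous $0\le g\le1$, the inequalities (4.2) for $g$ and for $1-g$ add up to $1\le1$, so both are equalities. Hence the law of $F^{[r]}$ under $\mu$ is the law of $F$ under $\Lambda_r\,d\mu$. The latter has no atoms, and so

$$\mu(F^{[r]}<u)=\mu(F^{[r]}\le u)=V(r).\tag{5.1}$$

For $0<\rho<r<\rho_c$, the definitions give

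$$\{F^{[\rho]}<u\}\subset\operatorname{Tube}(A_u,\rho)\subset\{F^{[r]}\le u\}.$$

Thus $V(\rho)\le\mu(\operatorname{Tube}(A_u,\rho))\le V(r)$. Letting $r\downarrow\rho$ proves the formula for $\rho>0$. The case $\rho=0$ follows because the tubes decrease to $\operatorname{Tube}(A_u,0)$ as $\rho\downarrow0$. ∎

**Remark 5.2.** Theorem 5.1 of [13] assumes in addition that $F\in D^{\infty-}_{2+\varepsilon}$ and that $F$ has a bounded density. Its expansion is likewise restricted to $\rho$ below a critical radius, which comes from the same two exponential moments (see Theorem 4.2 there). If those moments are finite for every $t$, then $\rho_c=\infty$.

**Remark 5.3.** In [13] the tube is also written as $A_u+B_H(0,\rho)$, where $B_H(0,\rho)$ is the closed ball of $H$. Unlike (3.5), this sum requires a choice of version, even among quasi-continuous ones. Indeed, let $\dim H=\infty$ and $\rho>0$, and consider

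$$N=\{x:\ell_i(x)\in2^{-i}\rho\,\mathbb Z\text{ for all }i\}.$$

For each $n$, this set lies in countably many affine subspaces of codimension $n$, so all its capacities vanish. Yet $N+B_H(0,\rho)=X$.

Theorem 5.1 holds for the sum whenever the chosen version satisfies

$$\inf_{\|h\|\le\rho}F(x-h)=F^{[\rho]}(x)\quad\text{a.s.}\tag{5.2}$$

In that case the sum lies, up to null sets, between $\{F^{[\rho]}<u\}$ and $\{F^{[\rho]}\le u\}$, and (5.1) applies. Condition (5.2) is clear for any version that is continuous along almost every $x+H$.

It also always holds for the version $\limsup_nF_n$, taken along an a.s. convergent subsequence. To see this, note that $F_n(x-h)\ge F_n^{[\rho]}(x)$ for all $\|h\|\le\rho$ at once, and apply Lemma 4.2 within that subsequence. Along a fast enough subsequence, this version is a quasi-continuous redefinition of $F$.

## 6. Applications

Proposition 4.1 also shortens the proof of the kinematic formula [13, Theorem 6.1], because the expectation $E[1_{A_u}\lambda_j]$ is exactly what the Kac–Rice formula produces. No approximation of the field is needed.

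Let $M$ be a compact $m$-dimensional manifold without boundary. Let $(B^x)_{x\in M}$ be a centered Gaussian field with values in $X$ and covariance

$$E[\ell(B^x)\ell'(B^y)]=C(x,y)\int\ell\ell'\,d\mu,\qquad\ell,\ell'\in X^*.$$

Assume that $C$ is smooth, that $C(x,x)=1$, and that $C$ induces a Riemannian metric on $M$. We take the version of $B$ with smooth paths. Write $\mathcal L_j(M)$ for the Lipschitz–Killing curvatures of the induced metric. The GMFs of $\{F\ge u\}$ are defined by applying (3.4) to $-F$.

**Theorem 6.1.** *Let $F\in D_2^{\infty-}$ be nondegenerate and twice continuously Fréchet differentiable on $X$, and let $f(x)=F(B^x)$. For every $u\in\mathbb R$,*

$$E\chi(\{f\ge u\})=\sum_{j=0}^m(2\pi)^{-j/2}\mathcal L_j(M)\,\mathcal M_j^\mu(\{F\ge u\}).$$

The functionals in [13] are sums of stochastic integrals with $V\in C^4$. By Itô's formula,

$$\int_0^1V(\omega_s)\,d\omega_s=\int_0^{\omega_1}V(t)\,dt-\frac12\int_0^1V'(\omega_s)\,ds,$$

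so they have the required Fréchet derivatives. Nondegeneracy and membership in $D_2^{\infty-}$ are already needed in [13] to define the GMFs.

We use the following form of the Kac–Rice formula [3, Proposition 2.1 and Theorem 2.1]. Let $Y$ be a $C^1$ random map from an open subset of $\mathbb R^m$ to $\mathbb R^m$. Suppose that $Y(x)$ has a continuous density $p_x$, bounded locally uniformly in $x$. Suppose also that the law of $Y$ given $Y(x)=v$ is weakly continuous in $v$ for the $C^1$ topology. Then a.s. all zeros of $Y$ are nondegenerate, and their expected number in a Borel set $U$ is

$$\int_UE\bigl[|\det Y'(x)|\bigm|Y(x)=0\bigr]\,p_x(0)\,dx.$$

We also use the commutative algebra of double forms [1, Chapters 7 and 12]. Let $\mathbf I$ be the metric, $\mathbf R$ the curvature tensor with the sign convention of [1], and $[\,\cdot\,]_m$ the coefficient of top degree. For a matrix $S$ regarded as a double form, $\det S=[e^S]_m$. Moreover,

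$$\mathcal L_j(M)=(2\pi)^{-(m-j)/2}\int_M\Bigl[\frac{\mathbf I^j}{j!}e^{-\mathbf R}\Bigr]_md\mathrm{vol}.\tag{6.1}$$

The computation in Step 3 follows the finite dimensional one in [12, Section 2].

*Proof of Theorem 6.1.* **Step 1: conditioning.** Fix $x\in M$ and an orthonormal frame at $x$. Put

$$\omega=B^x,\qquad Z_i=\nabla_iB^x,\qquad W_{ij}=\nabla^2_{ij}B^x+\delta_{ij}\omega.$$

By [1, Section 12.2], the variables $\omega,Z_1,\dots,Z_m,W$ are independent, and $\omega$ and the $Z_i$ have law $\mu$. For $\ell\in X^*$ of unit variance, $\ell(W)$ is a centered Gaussian double form with $E\,\ell(W)^2=-\mathbf I^2-2\mathbf R$.

Evaluate $F$, its Fréchet derivatives $F',F''$, and $\eta$ at $\omega$. The operator $D^2F$ is the restriction of $F''$ to $H$. It is of trace class, and $LF=\operatorname{tr}D^2F-F'\omega$ [4]. Let $b=F'\omega/\|DF\|$, and let $\kappa_l$ be the eigenvalues of $D^2F/\|DF\|$ compressed to $\eta^\perp$. Then (3.1) gives

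$$\delta\eta=b-\sum_l\kappa_l,\qquad\Lambda_z(-\eta)=e^{zb-z^2/2}\prod_l(1-z\kappa_l).\tag{6.2}$$

Given $\omega$, the variables $\xi_i=F'Z_i/\|DF\|$ are independent standard normals, and $\nabla f(x)=\|DF\|\xi$. By Gaussian regression, conditioning further on $\xi=t$ replaces $B$ by

$$B_t=B+\sum_i(t_i-\xi_i)\,\nabla_iC(x,\cdot)\,\eta.$$

This leaves $\omega$ and $W$ unchanged. It replaces $Z_i$ by $\tilde Z_i+t_i\eta$, where $\tilde Z_i=Z_i-\xi_i\eta$. If $p_x$ is the density of $\nabla f(x)$, then for Borel $\Psi\ge0$,

$$p_x(v)\,E[\Psi(B)\mid\nabla f(x)=v]=E\bigl[\Psi(B_t)\,\|DF\|^{-m}\varphi(t)\bigr],\qquad t=v/\|DF\|.\tag{6.3}$$

By nondegeneracy and dominated convergence, $p_x$ is positive, continuous and uniformly bounded, and the conditional law is continuous in $v$. So the Kac–Rice formula applies to $df$ in each chart. In particular, $f$ is a.s. a Morse function.

Under $B_t$, the matrix $-\nabla^2f(x)/\|DF\|$ becomes

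$$S_{ij}(t)=b\,\delta_{ij}-w_{ij}-\frac{F''(\tilde Z_i+t_i\eta,\tilde Z_j+t_j\eta)}{\|DF\|},\qquad w=\frac{F'W}{\|DF\|}.$$

Given $\omega$, each entry is a Gaussian polynomial of degree at most two. By (6.2), its conditional $L^2$ norm is at most $c(1+\|t\|^2)K$, where $K=1+|\delta\eta|+\|D^2F\|/\|DF\|$ and $c$ does not depend on $x$. Equivalence of moments for Gaussian polynomials gives the integrable bound

$$\varphi(t)\,E\bigl[|\det S(t)|\bigm|\omega\bigr]\le c'K^m.\tag{6.4}$$

**Step 2: counting critical points.** Let $\psi:\mathbb R\times\{\pm1\}\to[0,1]$ be continuous. Write $\psi_x=\psi(f(x),\operatorname{sgn}\det(-\nabla^2f(x)))$ and $S=S(0)$. By the inverse function theorem, a.s.,

$$\sum_{\nabla f(x)=0}\psi_x=\lim_{\varepsilon\downarrow0}\frac1{\operatorname{vol}(\varepsilon B_m)}\int_{\{\|\nabla f\|<\varepsilon\}}\psi_x\,|\det\nabla^2f(x)|\,d\mathrm{vol}.$$

Fatou's lemma, (6.3) and (6.4) now give

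$$E\sum_{\nabla f(x)=0}\psi_x\le(2\pi)^{-m/2}\int_ME\bigl[\psi(F,\operatorname{sgn}\det S)\,|\det S|\bigr]\,d\mathrm{vol}.$$

For $\psi=1$ the two sides are finite, and they are equal by the Kac–Rice formula. Applying the inequality to $\psi$ and $1-\psi$ gives equality for continuous $\psi$, and hence for all bounded Borel $\psi$.

Since $F$ has no atoms, $u$ is a.s. not a critical value of $f$. By Morse's theorem, $\chi(\{f\ge u\})$ is the sum of $\operatorname{sgn}\det(-\nabla^2f)$ over the critical points with $f\ge u$. Therefore

$$E\chi(\{f\ge u\})=(2\pi)^{-m/2}\int_ME\bigl[1_{\{F\ge u\}}\det S\bigr]\,d\mathrm{vol}.\tag{6.5}$$

**Step 3: the determinant.** Given $\omega$, expand the $\tilde Z_i$ in the eigenbasis belonging to the $\kappa_l$. This gives

$$S=b\,\mathbf I-w-\sum_l\kappa_l\,\theta_l\otimes\theta_l,$$

where the $\theta_l$ are independent standard normal vectors in $\mathbb R^m$, independent of $w$. As double forms, $(\theta_l\otimes\theta_l)^2=0$ and $E[\theta_l\otimes\theta_l]=\mathbf I$. Also $E[e^{-w}\mid\omega]=e^{-\mathbf I^2/2-\mathbf R}$. Since $\sum|\kappa_l|<\infty$, independence and (6.2) give

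$$E[e^S\mid\omega]=e^{b\mathbf I-\mathbf I^2/2}\prod_l(1-\kappa_l\mathbf I)\,e^{-\mathbf R}=\sum_{j=0}^m\lambda_j(-\eta)\,\frac{\mathbf I^j}{j!}\,e^{-\mathbf R}.$$

Take the top coefficient, insert it in (6.5), and use (6.1). Finally, Proposition 4.1 applied to $-F$ gives $E[1_{\{F\ge u\}}\lambda_j(-\eta)]=\mathcal M_j^\mu(\{F\ge u\})$. ∎
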